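\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ha}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\sD}{\mathsf D}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Regularity of optimal shapes for the Robin eigenvalues in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider planar sets of given area which minimize the $k$-th eigenvalue of the Robin Laplacian, or a monotone function of the first $k$ eigenvalues, with no constraint on their topology. We prove that there is a minimizer bounded by finitely many closed $C^{1,1}$ curves, which are smooth except where they touch, and that every minimizer of $\lambda_k$ agrees almost everywhere with such a set. We work in a free discontinuity framework in which collapsed boundaries count twice. The main point is that every small hole is unstable, whatever surrounds it.
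\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Consider a planar membrane $\Om$ whose edge is held by an elastic support of stiffness $\beta>0$. Its modes of vibration solve
\[
-\Delta u=\lambda u\ \text{ in }\Om,\qquad \partial_\nu u+\beta u=0\ \text{ on }\partial\Om,
\]
with eigenvalues $0<\lambda_1(\Om)\le\lambda_2(\Om)\le\dots$. We want to describe the solutions of
\begin{equation}\label{eq:pb}
\min\big\{F(\lambda_1(\Om),\dots,\lambda_k(\Om))\,:\,|\Om|=m\big\},
\end{equation}
where $F$ is nondecreasing. The model cases are $F=\lambda_k$ and $F=\lambda_1+\dots+\lambda_k$.

Along a minimizing sequence the holes may multiply, and they may flatten into cracks. A crack has no area, but it carries the Robin condition on both sides. So nothing in \eqref{eq:pb} forbids an optimal set with infinitely many holes, with corners or with crack tips. Whether this happens is the counterpart of the question raised by Mumford and Shah for their functional, and it is the subject of this paper.

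\medskip
The disc minimizes $\lambda_1$ \cite{Bo,Dan}, and two equal discs minimize $\lambda_2$ \cite{Ken}. For $k\ge3$, computations show shapes which change with $\beta$ \cite{AFK}; see also the survey \cite{BFK}. Bucur and Giacomini \cite{BG} found minimizers of $\lambda_k$ in a relaxed $SBV$ sense. When all the partial derivatives of $F$ are positive, Nahon \cite{Na} obtained open minimizers with Ahlfors regular boundary. He also showed that a planar minimizer of $\lambda_3$ is never homeomorphic to a disc, so that topology cannot be ignored.

More is known for the scalar thermal insulation problem of Caffarelli and Kriventsov \cite{CK}. Its free boundary consists locally of two $C^{1,\alpha}$ graphs \cite{Kr}, outside a singular set of dimension smaller than that of the boundary \cite{LM}. For the Dirichlet eigenvalue $\lambda_k$, Kriventsov and Lin \cite{KL} proved that the reduced boundary is smooth, leaving a set of cusp points. For \eqref{eq:pb} with $k\ge3$ and general $\beta$, we know of no published proof that the holes are finite in number or that the boundary is of class $C^1$, even for the sum of the eigenvalues.

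\medskip
Our first main result (Theorem \ref{main1}) is that \eqref{eq:pb} has a solution bounded by {\it finitely many closed $C^{1,1}$ curves}. These may touch each other or themselves tangentially, and they are $C^\infty$ elsewhere. There is no singular set. In the model cases, every solution coincides almost everywhere with a set of this kind. This is deduced from our second main result (Theorem \ref{main2}), on sets of least area under the constraints $\lambda_i\le\ell_i$, which also gives the free boundary equation.

We start from the approach of Bucur, Chambolle, Giacomini and Nahon \cite{BCGN} to obstacles of minimal drag. They keep the collapsed parts of the obstacle, count them twice in a perimeter penalization, and pass to the limit through the lower semicontinuity of $\int[\phi(u^+)+\phi(u^-)]$ for arbitrary densities $\phi$. We regard the complement of $\Om$ as such an obstacle. Three difficulties arise:
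\begin{itemize}
\item[(a)] problem \eqref{eq:pb} contains no perimeter term;
\item[(b)] eigenvalues may be multiple and $F$ may ignore some of them, so that the eigenfunctions are not known to minimize a local energy;
\item[(c)] the number of holes has to be bounded.
\end{itemize}

For (a), we show that the doubly counted perimeter is hidden in the problem. Passing to a subset which minimizes $P(G)-\Lambda|G|$ raises none of the first $k$ eigenvalues if $\Lambda>\beta+\lambda_k/\beta$ (Lemma \ref{lem:trim}). This extends the Cheeger type inequality $\lambda_1\ge\beta h-\beta^2$ (see \cite{BFK}), in the spirit of shape subsolutions \cite{Bu}. It gives a one-sided curvature bound, as in the compliance problem of Chambolle and Larsen \cite{CL}.

For (b), we construct a Lagrange multiplier whose Lagrangian has finite Morse index. Conditions of this type are known in optimization theory \cite{Ar}. Multipliers for degenerate spectral problems, and weights which select a given minimizer, appear in \cite{KL}.

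For (c), we first allow at most $N$ holes, like \v Sver\'ak \cite{Sv}, and prove regularity under this constraint. We then show that every small regular hole is unstable (Proposition \ref{prop:unstable}). We average the second variation over complex multiples of a translation and of a dilation of the hole. Averaging over translations goes back to Earnshaw's theorem, and complex versions underlie the variation formulas of \cite{HMY}; we claim no priority for this device. What matters here is that the Gauss--Bonnet formula bounds the gradient of the eigenfunctions on the hole, so that no information on the neighbouring holes is needed. This allows us to remove the constraint.

\medskip
Section \ref{sec:prel} contains notation and known facts, and Section \ref{sec:main} the statements. Section \ref{sec:tech} deals with semicontinuity, approximation and compactness. The problem with at most $N$ holes is solved in Section \ref{sec:N}, and the main theorems are proved in Section \ref{sec:proof}.

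\section{Notations and preliminaries}\label{sec:prel}

\subsection{Basic notation}
We identify $\R^2$ with $\CC$, and $B_r(x)$ is an open disc. For $a,b\in\CC^k$ we put $a\cdot b=\sum a_ib_i$, without conjugation. If $g=\sum_{n\in\mathbb Z}g_n\zeta^n$ on the unit circle, we set
\[
g_+:=\sum_{n\ge1}g_n\zeta^n,\qquad g_-:=\sum_{n\ge1}g_{-n}\zeta^{-n},\qquad \|g\|_+^2:=\sum_{n\ge1}n|g_n|^2.
\]
A {\it hole} of a bounded open set $\Om$ is a connected component of $\R^2\setminus\Om$, the unbounded one included. The number of holes is $\sharp(\Om)$.

\subsection{Two-sided traces}
Let $\cO$ be the class of nonempty bounded open sets $\Om\subset\R^2$ with rectifiable boundary and $\Ha^1(\partial\Om)<\infty$. Functions in $\cS(\Om):=H^1(\Om)\cap L^\infty(\Om)$ are extended by zero, and then belong to $SBV(\R^2)$ \cite[Proposition 4.4]{AFP}. They have two traces $v^\pm$ at almost every point of $\partial\Om$. We write
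\[
\int_{\partial\Om}\phi(v)\,d\sigma:=\int_{\partial\Om}\big[1_\Om^+\,\phi(v^+)+1_\Om^-\,\phi(v^-)\big]\,d\Ha^1,\qquad P(\Om):=\int_{\partial\Om}d\sigma .
\]
Thus cracks count twice in $P$. The usual perimeter is denoted by $Per$. By slicing \cite[Section 3.11]{AFP} and Crofton's formula,
\begin{equation}\label{eq:slice}
\int_{\partial\Om}\phi(v)\,d\sigma=\int\sum_{(a,b)}\big[\phi(v(a+))+\phi(v(b-))\big]\,dl ,
\end{equation}
where $dl$ is a suitably normalized invariant measure on lines and $(a,b)$ runs over the components of $l\cap\Om$. The Sobolev inequality in $BV$, applied to $v^2$, gives
\begin{equation}\label{eq:sob}
\|v\|_4^2\le C\Big(\int_\Om|v||\nabla v|\,dx+\int_{\partial\Om}v^2\,d\sigma\Big).
\end{equation}

\subsection{Two results from harmonic analysis}

\begin{theorem}[\cite{JK,Ke}]\label{thm:JK}
For a bounded Lipschitz domain $D\subset\R^2$ there is $p>2$ with the following property. If $v\in H^1(D)$ is harmonic and $\partial_\nu v\in L^p(\partial D)$, then $\nabla v$ has nontangential limits a.e.\ and its nontangential maximal function is in $L^p(\partial D)$.
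\end{theorem}

\begin{theorem}[\cite{Dav}]\label{thm:David}
Let $\gamma$ be a rectifiable curve and $\varsigma$ a positive measure. Assume that $\varsigma$ and the arc length on $\gamma$ give mass at most $Mr$ to each disc of radius $r$. Then
\[
\int_{\CC\setminus\gamma}\Big|\int_\gamma\frac{g(y)\,dy}{y-z}\Big|^2d\varsigma(z)\le C(M)\int_\gamma|g|^2\,ds .
\]
\end{theorem}

\section{The optimization problem and statements of the main results}\label{sec:main}

For $\Om\in\cO$ we define
\[
\cE_\Om(v):=\int_\Om|\nabla v|^2dx+\beta\int_{\partial\Om}v^2d\sigma,\qquad
\lambda_i(\Om):=\inf_{\substack{V\subset\cS(\Om)\\ \dim V=i}}\ \max_{v\in V\setminus\{0\}}\frac{\cE_\Om(v)}{\|v\|_2^2}.
\]
For Lipschitz sets these are the classical eigenvalues. By \eqref{eq:sob}, $\lambda_1$ is bounded away from zero on sets of bounded area. By scaling,
\begin{equation}\label{eq:scal}
\lambda_i(t\Om)\le t^{-1}\lambda_i(\Om)\qquad\text{for }t\ge1 .
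\end{equation}

\begin{definition}[\bf Regular sets]
A bounded open set $\Om$ is {\it regular at} $x\in\partial\Om$ if near $x$, in suitable coordinates, it coincides with
\[
\{x_2>g^+(x_1)\}\qquad\text{or with}\qquad\{x_2>g^+(x_1)\}\cup\{x_2<g^-(x_1)\},
\]
where $g^-\le g^+$ are $C^{1,1}$ functions whose graphs pass through $x$. In the second case $x$ is a {\it contact point}. The set is {\it regular} if it is regular at all its boundary points.
\end{definition}

By compactness, a regular set has finitely many components and holes, and the graphs above fit together into finitely many closed $C^{1,1}$ {\it boundary curves}. On these curves, $s$ is the arc length, $\tau$ the tangent and $\nu$ the normal pointing out of $\Om$. The curvature $\kappa$ is counted {\it positive where the hole is convex}.

\begin{theorem}[\bf Regular optimal shapes]\label{main1}
Let $\beta,m>0$ and $k\ge1$. Let $F:\{0<\ell_1\le\dots\le\ell_k\}\to\R$ be lower semicontinuous and nondecreasing, with $F(t,\dots,t,s)\to+\infty$ as $s\to+\infty$ for each $t>0$.
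\begin{itemize}
\item[(a)] Problem \eqref{eq:pb} in the class $\cO$ has a regular solution, whose boundary is $C^\infty$ outside the contact points.
\item[(b)] Suppose also that $F(\ell)<F(\ell')$ whenever $\ell_i<\ell_i'$ for all $i$, as is the case for $F=\lambda_k$. Then every solution coincides almost everywhere with a solution as in (a).
\end{itemize}
\end{theorem}

Given $0<\ell_1\le\dots\le\ell_k$, we call $\Om\in\cO$ {\it admissible} if $\lambda_i(\Om)\le\ell_i$ for $i\le k$. Large discs are admissible. We consider
\begin{equation}\label{eq:area}
a(\ell):=\inf\{|\Om|\,:\,\Om\text{ admissible}\}.
\end{equation}

\begin{theorem}[\bf Sets of least area]\label{main2}
Problem \eqref{eq:area} has a minimizing sequence which converges in $L^1$. The limit of any such sequence coincides almost everywhere with a regular solution $\Om$, whose boundary is $C^\infty$ outside the contact points. Moreover there are orthonormal eigenfunctions $u_1,\dots,u_k$ and numbers $\xi_i\ge0$ such that on each boundary curve $\sum\xi_iu_i^2>0$ and
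\[
\beta\kappa\sum_i\xi_iu_i^2\ \ge\ 1+\sum_i\xi_i\big[(\partial_su_i)^2-(\lambda_i(\Om)+\beta^2)u_i^2\big]\quad\text{a.e.},
\]
with equality outside the contact points.
\end{theorem}

\begin{remark}
Theorem \ref{main1} extends to the $SBV$ relaxation of \cite{BG,Na}; see Subsection \ref{sub:relax}. We do not decide whether contact points actually occur. Statement (b) identifies a given minimizer up to a set of zero area, and does not assert that its cracks are those of the regular representative.
\end{remark}

\section{Some technical results}\label{sec:tech}

\subsection{Lower semicontinuity and approximation}
The next lemma is a scalar form of the lower semicontinuity theorem of \cite[Section 5.3]{BCGN}. We need it on the whole boundary, including the part where the limit function does not jump.

\begin{lemma}\label{lem:lsc}
Let $\Om_n,\Om\in\cO$, $v_n\in\cS(\Om_n)$ and $v\in\cS(\Om)$. Assume that $1_{\Om_n}\to1_\Om$ and $v_n\to v$ in $L^1$, and that $P(\Om_n)+\|\nabla v_n\|_2$ is bounded. Assume also that for a.e.\ line $l$, each point of $l\cap\partial\Om$ is a limit of points $x_n\in l\setminus\Om_n$. Then for every continuous $\phi\ge0$
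\[
\int_{\partial\Om}\phi(v)\,d\sigma\le\liminf_n\int_{\partial\Om_n}\phi(v_n)\,d\sigma .
\]
\end{lemma}

\begin{proof}
We may assume that the liminf is a limit and that the $L^1$ convergences hold on a.e.\ line. Let $T_n(l)$ and $T(l)$ be the sums in \eqref{eq:slice}. Let $R_n(l)$ be the number of components of $l\cap\Om_n$ plus $\int_{l\cap\Om_n}|v_n'|^2$.

Fix $\eps>0$ and a line on which $\liminf(T_n+\eps R_n)$ is finite. Take a subsequence which realizes it and along which the endpoints of the components converge. Let $(a,b)$ be a component of $l\cap\Om$. For small fixed $\delta$ and large $n$, the point $a+\delta$ lies in a component $(a_n,b_n)$ of $l\cap\Om_n$. The $L^1$ convergence gives $\limsup a_n\le a$, and the last assumption gives $\liminf a_n\ge a$. The $v_n$ are uniformly H\"older on $(a_n,b_n)$, so $v_n(a_n+)\to v(a+)$. Right endpoints are treated in the same way. Hence $T\le\liminf(T_n+\eps R_n)$. We conclude by Fatou's lemma, letting $\eps\to0$.
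\end{proof}

\begin{lemma}\label{lem:approx}
For $\Om\in\cO$ there are smooth open sets $G_n\Subset\Om$ with $|\Om\setminus G_n|\to0$, $\sharp(G_n)\le\sharp(\Om)$ and $\limsup\lambda_i(G_n)\le\lambda_i(\Om)$ for all $i$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$. At a.e.\ $x\in\partial\Om$ there is an approximate tangent line, and $1_\Om$ has a trace on each side. So for small $r$ we have $r\le\Ha^1(\partial\Om\cap B_r(x))$, and there is an open rectangle $R$, with $x\in R\subset B_r(x)$, such that
\[
\Ha^1(\partial\Om\cap B_r(x)\setminus R)\le C\delta r,\qquad \Ha^1(\partial R\cap\Om)\le\sigma(B_r(x))+C\delta r .
\]
Indeed, take long sides of length $2(1-\delta)r$ parallel to the tangent, at distances from it chosen in $(\delta r,2\delta r)$ by Fubini's theorem.

By Vitali's theorem, finitely many such rectangles, lying in disjoint discs of radius less than $\delta$, cover $\partial\Om$ up to a compact set of length at most $C\delta$. Cover the latter by finitely many squares which meet $\partial\Om$ and have total perimeter at most $C\delta$. Remove from $\Om$ the closures of all the rectangles and squares. Since they meet $\partial\Om$, no hole is created. Shrinking slightly the resulting polygonal set and rounding its corners, we obtain as $\delta\to0$ sets $G_n$ with the first two properties and $\limsup P(G_n)\le P(\Om)$.

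Let $v\in\cS(\Om)$. Lemma \ref{lem:lsc}, applied to $v1_{G_n}$ with $\phi(t)=t^2$ and with $\phi(t)=(\|v\|_\infty^2-t^2)^+$, gives $\int_{\partial G_n}v^2d\sigma\to\int_{\partial\Om}v^2d\sigma$. So $\cE_{G_n}\to\cE_\Om$ on each finite dimensional subspace of $\cS(\Om)$, and the last property follows.
\end{proof}

\subsection{The trimming lemma}

\begin{lemma}[\bf Trimming]\label{lem:trim}
Let $\Om\in\cO$ be smooth and $\Lambda>\beta+\lambda_k(\Om)/\beta$. There is a $C^{1,1}$ open set $G\subset\Om$ with $\sharp(G)\le\sharp(\Om)$, $\lambda_i(G)\le\lambda_i(\Om)$ for $i\le k$, $\kappa\ge-\Lambda$ on $\partial G$, and
\begin{equation}\label{eq:T}
\int_{\partial G}|v|\,d\sigma\le\int_G\big(|\nabla v|+\Lambda|v|\big)\,dx\qquad\text{for all }v\in\cS(G).
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ minimize $Per(G)-\Lambda|G|$ among the subsets of $\Om$. As $\Om$ is smooth, $Per(A\cap\Om)\le Per(A)+C|A\setminus\Om|$ for every bounded $A$. Hence $Per(G)\le Per(A)+(C+\Lambda)|A\Delta G|$. So $G$ is an open $C^1$ set with bounded curvature \cite[Part III]{Ma}, and inward variations give $\kappa\ge-\Lambda$. Each hole of $G$ contains a hole of $\Om$, since otherwise we could fill it. For $A\subset G$, comparison with $G\setminus A$ gives $\Ha^1(\partial^*A\cap\partial G)\le Per(A;G)+\Lambda|A|$, and \eqref{eq:T} follows from the coarea formula.

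For $A\subset\Om$, comparison with $G\cup A$ and the submodularity of the perimeter give
\[
Per(A\cap G)+\Lambda|A\setminus G|\le Per(A).
\]
We take $A=\{v^2>t\}$ with $v\in\cS(\Om)$ and integrate in $t$:
\[
\int_{\partial G}v^2d\sigma+\Lambda\int_{\Om\setminus G}v^2dx\le\int_{\partial\Om}v^2d\sigma+\int_{\Om\setminus G}2|v||\nabla v|\,dx .
\]
Since $2\beta|v||\nabla v|\le|\nabla v|^2+\beta^2v^2$, we get $\cE_G(v)+(\beta\Lambda-\beta^2)\int_{\Om\setminus G}v^2\le\cE_\Om(v)$. On the span of the first $i$ eigenfunctions of $\Om$ this yields
\[
\cE_G(v)+\big(\beta\Lambda-\beta^2-\lambda_i(\Om)\big)\int_{\Om\setminus G}v^2dx\le\lambda_i(\Om)\int_Gv^2dx .
\]
The coefficient in brackets is positive. So restriction to $G$ is injective on this span, $G$ is nonempty, and $\lambda_i(G)\le\lambda_i(\Om)$.
\end{proof}

\begin{lemma}\label{lem:T}
Let $\Om\in\cO$ satisfy \eqref{eq:T}.
\begin{itemize}
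\item[(a)] $P(\Om)\le\Lambda|\Om|$, and $\sigma(B_r(x))\le(2\pi+\Lambda\sqrt{\pi|\Om|})\,r$ for all $x$ and $r$.
\item[(b)] If $y\in\Om$ and $r\le1/\Lambda$, the component of $\Om\cap B_r(y)$ containing $y$ has area at least $\pi r^2/16$.
\item[(c)] The $\lambda_i(\Om)$ have orthonormal eigenfunctions, bounded in $L^\infty$ in terms of $\Lambda$ and $\lambda_i(\Om)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), use $v=1$ and radial cut-off functions in \eqref{eq:T}. For (b), let $D$ be the component and $a(t)=|D\cap B_t(y)|$. Using $1_D$ times radial cut-off functions, and the isoperimetric inequality, we find $2\sqrt{\pi a}\le2a'+\Lambda a$ a.e.\ in $(0,r)$. As $\Lambda a\le\sqrt{\pi a}$, the claim follows by integration. Finally, \eqref{eq:T}, \eqref{eq:sob} and truncation show that $H^1(\Om)$ maps continuously into $BV(\R^2)\cap L^4$, with traces in $L^2(\sigma)$. So $\cE_\Om$ is a closed form with compact resolvent, and Moser's iteration gives (c).
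\end{proof}

\subsection{A compactness result}

\begin{definition}[\bf Tame points]\label{def:tame}
A point $x\in\partial\Om$ is {\it tame} if one of the following holds in a disc $B$ centred at $x$.
\begin{itemize}
\item[(a)] $\Om\cap B$ is a finite disjoint union of {\it sides}. A side is a set $B\cap\{x_2>g(x_1)\}$, in its own coordinates, where $g$ is Lipschitz and its graph passes through $x$.
\item[(b)] $x$ is a {\it tip}: in coordinates centred at $x$, $B\setminus\Om=B\cap\{x_1\ge0,\ g^-(x_1)\le x_2\le g^+(x_1)\}$. Here $g^-\le g^+$ are Lipschitz, $g^\pm(0)=0$ and $(g^\pm)'(x_1)\to0$ as $x_1\to0$.
\end{itemize}
\end{definition}

All the other boundary points near a tame point are of type (a).

\begin{proposition}\label{prop:comp}
Let $\Om_n\subset B_R$ be admissible regular sets which satisfy \eqref{eq:T} and $\kappa\ge-\Lambda$. Let $S$ be a finite set such that each compact subset of $\R^2\setminus S$ meets a bounded number of boundary curves of $\Om_n$. Then a subsequence converges in $L^1$ to an admissible set $\Om$, with $\sharp(\Om)\le\sup_n\sharp(\Om_n)$, such that all the points of $\partial\Om\setminus S$ are tame.
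\end{proposition}

\begin{proof}
{\bf Step 1: The limit set.} Up to a subsequence, $\R^2\setminus\Om_n\to\Gamma$ and $\partial\Om_n\to\Sigma$ in the Hausdorff sense. Put $\Om=\R^2\setminus\Gamma$. Then $\partial\Om\subset\Sigma\subset\Gamma$, $1_{\Om_n}\to1_\Om$ outside $\Sigma$, and the number of holes does not increase in the limit.

The total length of the boundary curves is bounded by Lemma \ref{lem:T}. Each curve has $\int\kappa\,ds=\pm2\pi$, so $\int|\kappa|\,ds$ is bounded too. We apply Helly's theorem to the tangent angles and use a diagonal argument. Outside $S$, the set $\Sigma$ is then a locally finite union of points and of closed curves with tangent angle in $BV$. These curves are uniform limits of boundary curves, and their total length is finite.

Almost every line meets $\Sigma$ only at transversal crossings of these curves, and such crossings persist under uniform approximation. So Lemma \ref{lem:lsc} applies. The first $k$ eigenfunctions $u^n$ of $\Om_n$ are bounded in $BV\cap L^\infty$. A subsequence converges in $L^2$, and weakly in $H^1_{loc}(\Om)$, to an orthonormal family $u\in\cS(\Om)^k$. For $a\in\R^k$ we get $\cE_\Om(a\cdot u)\le\sum\ell_ia_i^2$, so $\Om$ is admissible. We now add to $\Om$ the isolated points of $\Gamma$, which changes neither its area nor its eigenvalues.

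\smallskip\noindent
{\bf Step 2: Tameness.} Let $x\in\partial\Om\setminus S$ and $\delta>0$. In a small disc $B$ around $x$, $\Sigma$ consists of finitely many arcs joining $x$ to $\partial B$. Each is a $\delta$-Lipschitz graph over its tangent half-line at $x$, with slope tending to $0$ at $x$. For each tangent direction, consider the upper and the lower envelope of the corresponding arcs.

No point $y\in\Om$ close to $x$ lies between these two envelopes. Otherwise, let $d=|y-x|$. For large $n$, two arcs of $\partial\Om_n$ confine the component of $\Om_n\cap B_{d/2}(y)$ containing $y$ to a strip of width $C\delta d$. For small $\delta$ this contradicts Lemma \ref{lem:T}(b).

So, near $x$, $\Om$ is a union of some of the sectors between consecutive directions. If there is only one direction, $x$ is a tip. Otherwise each sector has opening in $(0,2\pi)$, and near $x$ it is a Lipschitz epigraph in the direction of its bisector.
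\end{proof}

\section{Optimal sets with a bounded number of holes}\label{sec:N}

We fix $\ell$, the constant $\Lambda:=\beta+2\ell_k/\beta$, and a smooth weight $\mu\ge1$ which tends to $+\infty$ at infinity. For $N\in\{1,2,\dots,\infty\}$ we consider
\begin{equation}\label{eq:PN}
V_N:=\inf\Big\{\int_\Om\mu\,dx\,:\,\Om\text{ admissible},\ \sharp(\Om)\le N\Big\}.
\end{equation}

\subsection{Existence}

\begin{proposition}\label{prop:ex}
We have $V_N\to V_\infty$. For $N\le\infty$, every solution of \eqref{eq:PN} satisfies \eqref{eq:T} and lies in a disc $B_R$ independent of $N$. For $N<\infty$ there is a solution whose boundary points are all tame.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:approx} and \eqref{eq:scal}, the infimum can be taken over smooth sets. These have finitely many holes, so $V_N\to V_\infty$. By Lemma \ref{lem:T}(b) and the growth of $\mu$, all the sets with \eqref{eq:T} and $\int_\Om\mu\le V_1+1$ lie in one disc $B_R$ and have a bounded number of components.

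Let $N<\infty$, and trim a smooth minimizing sequence by Lemma \ref{lem:trim}. The new sets have boundedly many components and holes, hence boundedly many boundary curves. Proposition \ref{prop:comp} with $S=\emptyset$ gives the required solution.

Let now $\Om$ be any solution, and let $G_n\Subset\Om$ be obtained by trimming the sets of Lemma \ref{lem:approx}. For some $t_n\to1$ the sets $t_nG_n$ are competitors, so $|\Om\setminus G_n|\to0$. By Lemma \ref{lem:lsc}, inequality \eqref{eq:T} passes from $G_n$ to $\Om$.
\end{proof}

\subsection{Optimality conditions}
Let $\Om$ solve \eqref{eq:PN} with $N\le\infty$, and let $\sD$ be the diagonal matrix of its first $k$ eigenvalues. We use the Lagrangian
\[
\cL(\Om',U):=\int_{\Om'}\big(|\nabla U|^2-\sD U\cdot U+\mu\big)\,dx+\beta\int_{\partial\Om'}|U|^2d\sigma .
\]
A {\it variation} is a pair $(X,w)$, where $X\in C^\infty_c(\R^2;\R^2)$ and $w$ has components in $\cS(\Om)$. An {\it inward field} is a field $\varphi e_21_D$, where $D\subset B$ is a side as in Definition \ref{def:tame} and $0\le\varphi\in C_c^\infty(B)$. With $\Phi_t=Id+tX$ we set
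\[
\delta\cL[X]:=\frac{d}{dt}\Big|_{0^+}\cL\big(\Phi_t(\Om),U\circ\Phi_t^{-1}\big),\qquad
Q(X,w):=\frac{d^2}{dt^2}\Big|_{0}\cL\big(\Phi_t(\Om),(U+tw)\circ\Phi_t^{-1}\big).
\]
A change of variables gives
\begin{multline}\label{eq:first}
\delta\cL[X]=\int_\Om\Big[(|\nabla U|^2-\sD U\cdot U)\dv X-2\sum_i\nabla U_i\cdot DX\nabla U_i+\dv(\mu X)\Big]dx\\
+\beta\int_{\partial\Om}|U|^2\,\tau\cdot DX\tau\,d\sigma .
\end{multline}
The quadratic form $Q$ is continuous in $w$ for the $H^1(\Om)$ norm, and variations with disjoint supports are $Q$-orthogonal.

\begin{proposition}[\bf A multiplier of finite index]\label{prop:mult}
There are orthonormal eigenfunctions $u_1,\dots,u_k$ and numbers $\xi_i\ge0$ such that $U=(\sqrt{\xi_i}\,u_i)_i$, with the null components discarded, has the following properties.
\begin{itemize}
\item[(a)] $\delta\cL[X]=0$ for $X\in C_c^\infty(\R^2;\R^2)$, and $\delta\cL[Y]\ge0$ for every inward field $Y$.
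\item[(b)] Every space of variations on which $Q$ is negative definite has dimension at most $I:=k(k+1)$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf Step 1: A finite dimensional family.} Fix orthonormal eigenfunctions $u$ and inward fields $Y_1,\dots,Y_n$. Fix a finite dimensional space $T$ of variations which contains the dilation $(X_0,0)$, where $X_0(x)=x$ near $\overline\Om$. For small $p=(X,w,t)\in T\times[0,\infty)^n$ put
\[
\Phi_p=(Id+X)\circ(Id+t_1Y_1)\circ\dots\circ(Id+t_nY_n).
\]
Each $Id+t_jY_j$ maps its side into itself by a diffeomorphism of the plane, and fixes the rest of $\Om$. So $\Phi_p(\Om)\in\cO$ is homeomorphic to $\Om$ and has the same number of holes.

Let $V(p)=\int_{\Phi_p(\Om)}\mu$. Let $A(p)$ and $B(p)$ be the Gram matrices of $(u+w)\circ\Phi_p^{-1}$ for $\cE_{\Phi_p(\Om)}$ and for $L^2$. Pulling the integrals back to $\Om$, we see that $V$, $A$ and $B$ are smooth in $p$. Let $\lambda_i(p)$ be the ordered eigenvalues of $M=B^{-1/2}AB^{-1/2}$. Then $M(0)=\sD$ and $\lambda_i(\Phi_p(\Om))\le\lambda_i(p)$.

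\smallskip\noindent
{\bf Step 2: Penalization.} For a fixed small $\delta$, let $p_j$ minimize
\[
V(p)+|p|^4+j\sum_i\big((\lambda_i(p)-\ell_i)^+\big)^2\qquad\text{on }\{|p|\le\delta\}.
\]
A limit point $\bar p$ gives a competitor in \eqref{eq:PN} with $V(\bar p)+|\bar p|^4\le V(0)$. Hence $p_j\to0$.

Let $M_j$ have the eigenvectors of $M(p_j)$ and the eigenvalues $\min(\lambda_i(p_j),\ell_i)$. By the Hoffman--Wielandt inequality, the sum above is at most $|M(p)-M_j|^2$, with equality at $p_j$. So $p_j$ also minimizes the smooth function $V+|p|^4+j|M-M_j|^2$.

The matrix $\Xi_j=2j(M(p_j)-M_j)$ is nonnegative and commutes with $M(p_j)$. Let $\Theta_j$ be the differential of $(A,B)\mapsto\Xi_j:B^{-1/2}AB^{-1/2}$ at $(A(p_j),B(p_j))$, and put
\[
\cL_j(p)=V(p)+|p|^4+\Theta_j(A(p),B(p)).
\]
At $p_j$, the differential of $\cL_j$ vanishes on $T$, and its derivatives in $t_1,\dots,t_n$ are nonnegative. Its Hessian is nonnegative on $T\cap\ker D(A,B)(p_j)$, which has codimension at most $I$ in $T$.

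\smallskip\noindent
{\bf Step 3: The limit.} The derivative of $M$ at $0$ along the dilation is $\beta\int_{\partial\Om}u\otimes u\,d\sigma-2\sD\le-\sD$. So stationarity in this direction bounds the trace of $\Xi_j$. A limit point $\Xi\ge0$ commutes with $\sD$, and the function
\[
V+\Xi:A-(\Xi\sD):B
\]
satisfies at $p=0$ the first order conditions above and has index at most $I$ on $T$. The matrices $\Xi$ with these properties form a nonempty compact set, which decreases when $T$ and the family $(Y_j)$ grow. So one $\Xi$ works for all of them. It remains to choose the eigenfunctions so that $\Xi={\rm diag}(\xi_i)$.
\end{proof}

\subsection{Regularity at tame points}
On each side we put
\[
q:=|\partial_sU|^2+\mu-\sD U\cdot U-\beta^2|U|^2,
\]
so that, where $U\ne0$,
\begin{equation}\label{eq:q}
\frac{q}{\beta|U|^2}\ge\frac{|\partial_sU|^2+1}{\beta|U|^2}-\Lambda .
\end{equation}

\begin{proposition}\label{prop:reg}
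A solution of \eqref{eq:PN} is regular at each tame point. Near such a point, on each side, $U\in W^{2,p}$ for all $p<\infty$, $U$ does not vanish on the boundary, and
\begin{equation}\label{eq:EL}
\beta|U|^2\kappa\ge q .
\end{equation}
Outside the contact points, equality holds and the boundary is $C^\infty$.
\end{proposition}

\begin{proof}
{\bf Step 1: One side.} Let $D=B\cap\{x_2>g(x_1)\}$ be a side. Then $-\Delta U=\sD U$ in $D$, and $\partial_\nu U=-\beta U$ on the graph. After multiplying $U$ by a cut-off function and subtracting a Newtonian potential of class $H^2$, we can use Theorem \ref{thm:JK}. Thus $\nabla U(\cdot+\delta e_2)$ converges locally in $L^p$ on the graph as $\delta\to0$, for some $p>2$. So we may integrate by parts in \eqref{eq:first}, first on $D+\delta e_2$. For $X\in C_c^\infty(B;\R^2)$, the contribution of $D$ is
\begin{equation}\label{eq:had}
\int_{\partial D}\Big[q\,X\cdot\nu+\beta\,\tau\cdot\partial_s\big(|U|^2X\big)\Big]ds .
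\end{equation}
Let $h=g'/\sqrt{1+g'^2}$, and regard the traces as functions of $x_1$ on a small interval. Inward fields give
\begin{equation}\label{eq:weak}
\int\big[\beta h\,(|U|^2\varphi)'-q\varphi\big]dx_1\ge0\qquad\text{for all }0\le\varphi\in H^1_0 .
\end{equation}
The trace of $U$ is not identically zero, since otherwise $q=\mu>0$ contradicts \eqref{eq:weak}. On a component $J$ of $\{U\ne0\}$ we replace $\varphi$ by $\varphi/|U|^2$ and obtain
\begin{equation}\label{eq:dist}
-h'\ge\frac q{\beta|U|^2}
\end{equation}
in the sense of distributions. As $|h|\le1$, \eqref{eq:q} shows that $\int_J|\partial_sU|^2/|U|^2<\infty$. So $\log|U|$ is bounded on $J$, and $J$ is the whole interval. In particular $h'\le\Lambda$, and $g''\le C$.

\smallskip\noindent
{\bf Step 2: Points of type (a).} By Step 1, each side has opening at least $\pi$. So there are at most two sides. If there is one, $\varphi$ may have either sign, and \eqref{eq:dist} is an equality.

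If there are two, they are tangent. In common coordinates they are $\{x_2>g^+\}$ and $\{x_2<g^-\}$, with $d=g^+-g^-\ge0$. On $\{d>0\}$ we have equality in \eqref{eq:dist} as before. The measures $m^\pm=C\,dx_1\mp(g^\pm)''$ are nonnegative. If $d(a)=0$, then
\[
\int(r-|x_1-a|)^+\,d(m^++m^-)=2Cr^2-d(a+r)-d(a-r)\le2Cr^2 .
\]
Hence $m^\pm$, restricted to $\{d=0\}$, have bounded densities.

In all cases $|g''|\le C(1+|\partial_sU|^2)\in L^{p/2}$ locally, so $g\in C^{1,\alpha}$ for some $\alpha>0$. By Schauder estimates, $\nabla U$ is bounded. Then $g\in C^{1,1}$, and $U\in W^{2,p}$ for all $p$. Inequality \eqref{eq:dist} becomes \eqref{eq:EL}. Outside the contact points it is an equation, and a bootstrap gives smoothness.

\smallskip\noindent
{\bf Step 3: There are no tips.} Suppose that $0$ is a tip. Integrating \eqref{eq:EL} along the two graphs, we find as in Step 1 that $\partial_sU\in L^2$ up to $0$, and that $U$ has nonzero limits $U^\pm$ along them.

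Take $X=\varphi(|x|/r)e_1$ in \eqref{eq:first}, where $\varphi$ is a cut-off function equal to $1$ near $0$. As $r\to0$, the boundary term tends to $-\beta(|U^+|^2+|U^-|^2)\neq0$. The volume term is at most $Cr^{-1}\int_{\Om\cap B_r}|\nabla U|^2+Cr$. So $\int_{\Om\cap B_r}|\nabla U|^2\ge cr$ for small $r$.

Extend $g^\pm$ by zero, and let $\Psi(x)=(x_1,x_2+g^\pm(x_1))$ for $\pm x_2>0$. Near $0$, $\Psi$ maps the plane slit along the positive axis onto $\Om$, and $D\Psi\to Id$ at $0$. Let $e(r)$ be the Dirichlet integral of $U\circ\Psi$ on the slit disc $B_r'$. Since $e(r)\ge cr$, there are $r_n\to0$ with $e(2r_n)\le4e(r_n)$. For suitable constants $a_n$, the functions
\[
v_n=\frac{U\circ\Psi(r_n\,\cdot)-a_n}{\sqrt{e(r_n)}}
\]
are bounded in $H^1(B_2')$. They solve elliptic equations whose coefficients tend uniformly to the identity. The right hand sides, and the conormal data on the slit, are $O(\sqrt{r_n})$.

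A weak limit $v$ is therefore harmonic, with zero normal derivative on the slit. Testing with $v_n-v$ times a cut-off function, we get strong convergence in $H^1(B_1')$, so $\int_{B_1'}|\nabla v|^2=1$. But on the slit $\int|\partial_1v_n|^2\le o(r_n)/e(r_n)\to0$, so $v$ is constant on each of its sides. By reflection and analyticity $v$ is constant, a contradiction.
\end{proof}

\section{Removing the constraint: proof of the main results}\label{sec:proof}

Subsection \ref{sub:holes} contains the instability of small holes. In Subsection \ref{sub:end} we combine it with the bound on the index and prove the two theorems. Subsection \ref{sub:relax} treats the $SBV$ relaxation.

\subsection{Small holes are unstable}\label{sub:holes}

\begin{proposition}\label{prop:unstable}
For every $r>0$ there is $\rho_0>0$, independent of $N$, with the following property. Let $\Om$ solve \eqref{eq:PN} with $N\le\infty$, and let $U$ be given by Proposition \ref{prop:mult}. Let $H$ be a hole of diameter less than $\rho_0$, such that $\Om$ is regular at each point of $\partial H$. Then there is a variation $(X,w)$ with $Q(X,w)<0$, supported in the $r$-neighbourhood of $H$, and such that $X=0$ near $\R^2\setminus(\Om\cup H)$.
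\end{proposition}

\begin{proof}
Assume that the statement fails for a sequence of triples $(\Om,U,H)$ with ${\rm diam}\,H\to0$. We omit the index and pass to subsequences freely. Constants $C$ are uniform along the sequence, and $o(1)$ refers to it.

\smallskip\noindent
{\bf Step 1: Rescaling.} By regularity, $H$ is at positive distance from the union of the other holes. By Lemma \ref{lem:T}(b) it encloses no component of $\Om$. So $\CC\setminus H$ is connected, and is bounded by a single boundary curve $\gamma$, which may touch itself. We orient $\gamma$ counterclockwise and put $n=-\nu=-i\tau$.

Let $\rho\to0$ be the logarithmic capacity of $H$. By Lemma \ref{lem:T}(a), the length of $\gamma$ is comparable to $\rho$. Since $\int_\gamma\kappa\,ds=2\pi$, \eqref{eq:EL} and \eqref{eq:q} give
\begin{equation}\label{eq:GB}
\int_\gamma\frac{|\partial_sU|^2+1}{\beta|U|^2}\,ds\le2\pi+o(1).
\end{equation}
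Hence $M:=\max_\gamma|U|$ satisfies $M^2\ge\rho/C$, and $|U|/M\to1$ uniformly on $\gamma$.

After a rigid motion, we put $\eps=\beta\rho$ and
\[
v(z)=\frac{U(\rho z)}{M\sqrt\eps},\qquad \tilde\mu(z)=\frac{\rho^2\mu(\rho z)}{M^2\eps},
\]
and we keep the names $\Om,H,\gamma$ for the rescaled sets. Divided by $M^2\eps$, the Lagrangian becomes
\begin{equation}\label{eq:resc}
\int_\Om|\nabla v|^2dx+\eps\int_{\partial\Om}|v|^2d\sigma+\int_\Om\tilde\mu\,dx-\rho^2\int_\Om\sD v\cdot v\,dx .
\end{equation}
Here $\tilde\mu$ tends in $C^2_{loc}$ to a constant $\mu_0\ge0$, and
\begin{equation}\label{eq:bounds}
\eps|v|^2\to1\ \text{ and }\ \partial_nv=\eps v\to0\ \text{ uniformly on }\gamma,\qquad\int_\gamma|\partial_sv|^2ds\le2\pi+o(1).
\end{equation}
The rigid motion is chosen so that the conformal map of $\{|\zeta|>1\}$ onto $\CC\setminus H$ is
\[
\psi(\zeta)=\zeta+c_1\zeta^{-1}+c_2\zeta^{-2}+\dots,\qquad c_1\ge0 .
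\]
Then $H\subset\overline{B_2}$, and $\sum j|c_j|^2\le1$ by the area theorem. The length $L$ of $\gamma$ satisfies $2\pi\le L\le C$. By the Kellogg--Warschawski theorem, $\psi$ is $C^{1,\alpha}$ up to the circle for all $\alpha<1$, with $\psi'\ne0$ (see \cite{Po}). We identify functions on $\gamma$ with functions of $\zeta=e^{i\theta}$.

\smallskip\noindent
{\bf Step 2: Bounds for $\psi'$.} On the circle, $\partial_\theta\arg\psi'=\kappa|\psi'|-1$. Since $\log\psi'$ vanishes at infinity, conjugation gives
\[
\log|\psi'(e^{i\theta})|=\log4-\frac1\pi\int_0^{2\pi}\log\frac2{|e^{i\theta}-e^{it}|}\;\kappa|\psi'|\,dt .
\]
The kernel is nonnegative and $\kappa\ge-\Lambda\rho$. Let $A=\|\psi'\|_\infty\ge1$. Splitting the integral at $|t-\theta|=1/A$ and using $L\le C$, we get $\log A\le\log4+C\rho(1+\log A)$. Therefore
\begin{equation}\label{eq:psi}
|\psi'|\le C .
\end{equation}
Moreover $\int_\gamma|\kappa|\,ds\le C$, so the $j$-th Fourier coefficient of $\log\psi'$ is $O(1/|j|)$. Thus $\log\psi'$ is relatively compact in $L^2(d\theta)$.

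\smallskip\noindent
{\bf Step 3: The test variations.} Let $f=\partial_zv$. Let $\eta_0$ be either the function $1$ or the function $z$, and let $g=\eta_0f$ on $\gamma$. This function is $\alpha$-H\"older for all $\alpha<1$. We put $K=1+\|g\|_+$ and define $W$ on $\CC\setminus H$ by
\[
W(\psi(\zeta))=\sum_{j\ge1}g_j\bar\zeta^{-j}-\sum_{j\ge1}g_{-j}\zeta^{-j}.
\]
It is bounded and has finite Dirichlet integral.

In $L^2(\gamma,ds)$ we have $\|g\|\le C$ by \eqref{eq:bounds}, and $\|g_+\|\le C\|g\|_+$ by \eqref{eq:psi}. Since $g_0$ is the mean of $(g-g_+)\psi'$ on the circle, $|g_0|\le CK$. Hence $\|g_-\|\le CK$ too. The second sum in $W$, and the conjugate of the first, are Cauchy integrals of their boundary values. So Theorem \ref{thm:David} and Lemma \ref{lem:T}(a) give
\begin{equation}\label{eq:W}
\int_{\partial\Om}|W|^2d\sigma\le CK^2,\qquad|W(z)|\le\frac{CK}{|z|}\quad\text{for }|z|\ge4 .
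\end{equation}

Let $\chi$ be a cut-off function, equal to $1$ near $H$, whose support meets no other hole. Let $\varphi$ be a standard cut-off function between the discs of radii $r/(4\rho)$ and $r/(2\rho)$. We set
\[
\eta=\chi\eta_0,\qquad w=\eta f+\varphi W .
\]
Then $w$ is bounded and in $H^1(\Om)$, and $w=g_0+2g_+$ on $\gamma$. For small $t\in\CC$ we consider
\[
\Phi(z)=z+t\eta(z),\qquad\phi=v+tw+\bar t\,\bar w,
\]
and evaluate \eqref{eq:resc} at $(\Phi(\Om),\phi\circ\Phi^{-1})$. In the expansion in $t$ and $\bar t$, the coefficient of $|t|^2$ is a positive multiple of $Q(\eta,2\re w)+Q(i\eta,2\re(iw))$. By our assumption it is nonnegative.

\smallskip\noindent
{\bf Step 4: The coefficient of $|t|^2$.} We treat the four terms of \eqref{eq:resc} in turn. We write $o_\chi(1)$ for quantities which vanish when the support of $\chi$ shrinks to $H$, the hole being fixed.

{\it Dirichlet term.} The function $\omega=\Phi_{\bar z}/\Phi_z=t\eta_{\bar z}+O(t^2)$ is holomorphic in $t$, and the Dirichlet integral equals
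\[
4\int_\Om\frac{(1+|\omega|^2)|\phi_z|^2-2\re(\omega\,\phi_z\cdot\phi_z)}{1-|\omega|^2}\,dx .
\]
With $Jw=|w_z|^2-|w_{\bar z}|^2$, its coefficient is
\[
\int_\Om\big(8|w_{\bar z}-\eta_{\bar z}f|^2+4Jw\big)\,dx .
\]
On the other holes, $w=\varphi W$ is defined and the integrand equals $4(|w_z|^2+|w_{\bar z}|^2)\ge0$. So we get an upper bound by integrating over $\CC\setminus H$. There we have $w_{\bar z}-\eta_{\bar z}f=(\varphi W)_{\bar z}+\eta\Delta v/4$. Conformal invariance and Stokes' formula give
\[
\int_{\CC\setminus H}|W_{\bar z}|^2dx=\pi\|g\|_+^2,\qquad\int_{\CC\setminus H}Jw\,dx=-\pi\sum_{j\ge1}j|2g_j|^2=-4\pi\|g\|_+^2 .
\]
By \eqref{eq:W}, $\|W\varphi_{\bar z}\|_2\le CK\rho/r$. So the coefficient is at most $-8\pi\|g\|_+^2+o(1)K^2+o_\chi(1)$.

{\it Boundary term.} Length is multiplied by $|1+t\eta_0'|$ on $\gamma$, and is unchanged elsewhere. By \eqref{eq:bounds} and \eqref{eq:W}, the coefficient is
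\[
\eps\int_\gamma\Big(\frac{|\eta_0'|^2}4|v|^2+2\re(\eta_0'\,v\cdot\bar w)\Big)ds+2\eps\int_{\partial\Om}|w|^2d\sigma=\frac L4|\eta_0'|^2+o(1)K^2 .
\]

{\it Area term.} It equals a constant minus $\int_{\Phi(H)}\tilde\mu$. Its coefficient is $-\mu_0|\eta_0'|^2|H|+o(1)$.

{\it Mass term.} For each component of $\phi$, the coefficient in $\int_\Om\phi^2J\Phi$ is
\[
\int_\Om\big(2|w|^2+4\re(v\bar w\eta_z)+v^2J\eta\big)\,dx .
\]
We integrate by parts using $J\eta=\partial_{\bar z}(\bar\eta\eta_z)-\partial_z(\bar\eta\eta_{\bar z})$. Up to $O(\int_\gamma v^2ds)$, we obtain
\[
\int_\Om\Big(2|w|^2+\tfrac14\nabla v^2\cdot\nabla|\eta|^2+4\re(v\overline W\eta_z)\Big)dx .
\]
A second integration by parts removes the derivatives from $\eta$, and the resulting volume integrals are $o_\chi(1)$. So the coefficient is at least $-C\int_\gamma(v^2+|v||\nabla v|+|v||W|)\,ds+o_\chi(1)$. As $|v|\le C\rho^{-1/2}$ on $\gamma$, the last term of \eqref{eq:resc} contributes at most $o(1)K+o_\chi(1)$.

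Adding the four terms and shrinking the support of $\chi$, we find
\[
8\pi\|\eta_0f\|_+^2\le|\eta_0'|^2\Big(\frac L4-\mu_0|H|\Big)+o(1)\big(1+\|\eta_0f\|_+^2\big).
\]
The two choices of $\eta_0$ give
\begin{equation}\label{eq:stab}
\|f\|_+\to0,\qquad32\pi\|zf\|_+^2+4\mu_0|H|\le L+o(1).
\end{equation}

\smallskip\noindent
{\bf Step 5: The first variation.} By \eqref{eq:stab} and \eqref{eq:psi}, $f_+\to0$ in $L^2(d\theta)$ and in $L^2(ds)$. The function $\hat f=f-f_+$ is bounded in $L^2(ds)$. It extends holomorphically to $\CC\setminus H$, with
\[
\hat f(z)=b+b_1z^{-1}+b_2z^{-2}+\dots
\]
at infinity, and $b,b_1,b_2$ are bounded. On $\gamma$ we have $2f\tau=\partial_sv+i\partial_nv$. So, in $L^2(d\theta)$,
\[
\partial_\theta v+o(1)=2i\zeta\psi'\hat f=2i\big(b\zeta+b_1+(b_2-c_1b)\zeta^{-1}+\dots\big).
\]
The function $\partial_\theta v$ is real and has zero mean. Comparing Fourier coefficients, we obtain
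\begin{equation}\label{eq:modes}
b_1=o(1),\qquad b_2=c_1b-\bar b+o(1),\qquad\partial_\theta v=-4\im(b\zeta)+o(1)\ \text{ in }L^2(d\theta).
\end{equation}

We now use $\delta\cL[\chi z]=0$, in the form \eqref{eq:had}. By \eqref{eq:bounds},
\[
L=\int_\gamma|\partial_sv|^2\,\re(z\bar n)\,ds+2\mu_0|H|+o(1).
\]
Up to $o(1)$, the integral equals
\[
\re\Big(4i\int_\gamma z\,\hat f\cdot\hat f\,dz\Big)=-8\pi\re(2b\cdot b_2+b_1\cdot b_1).
\]
Also, the first Fourier coefficient of $zf$ is $b+o(1)$. We pass to the limit, and denote the limits of $L,|H|,b,c_1$ by the same symbols. From \eqref{eq:modes} and \eqref{eq:stab} we get
\begin{equation}\label{eq:two}
L=16\pi\big(|b|^2-c_1\re(b\cdot b)\big)+2\mu_0|H|,\qquad L\ge32\pi|b|^2+4\mu_0|H| .
\end{equation}

\smallskip\noindent
{\bf Step 6: Conclusion.} Since $0\le c_1\le1$ and $L>0$, \eqref{eq:two} forces $\mu_0|H|=0$, $c_1=1$, and $b=ia$ with $a$ real and nonzero. By the area theorem, $\psi\to\zeta+1/\zeta$. By Step 2 and \eqref{eq:modes}, along a subsequence
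\[
|\psi'|\to2|\sin\theta|\qquad\text{and}\qquad\partial_\theta v\to-4a\cos\theta\qquad\text{a.e.}
\]
Fatou's lemma and \eqref{eq:bounds} give
\[
8|a|^2\int_0^{2\pi}\frac{\cos^2\theta}{|\sin\theta|}\,d\theta\le\liminf\int_0^{2\pi}\frac{|\partial_\theta v|^2}{|\psi'|}\,d\theta=\liminf\int_\gamma|\partial_sv|^2ds\le2\pi .
\]
The first integral diverges, and this contradiction ends the proof.
\end{proof}

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}\label{sub:end}

\begin{proposition}\label{prop:infty}
Problem \eqref{eq:PN} with $N=\infty$ has a regular solution.
\end{proposition}

\begin{proof}
By Propositions \ref{prop:ex} and \ref{prop:reg}, for each finite $N$ there is a regular solution $\Om_N\subset B_R$. It satisfies \eqref{eq:T}, and $\kappa\ge-\Lambda$ by \eqref{eq:q}. It is enough to show that $V_N=V_\infty$ for some finite $N$.

\smallskip\noindent
{\bf Step 1: A solution which is regular outside a finite set.} Suppose that, along a subsequence, $I+1$ holes of $\Om_N$ shrink to $I+1$ distinct points. For large $N$, Proposition \ref{prop:unstable} gives $I+1$ variations with disjoint supports and $Q<0$. This contradicts Proposition \ref{prop:mult}(b).

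So, after at most $I$ extractions, we find a finite set $S$ such that no sequence of holes shrinks to a point outside $S$. By Lemma \ref{lem:T}(b), a short boundary curve encloses no component of $\Om_N$, and so it bounds a small hole. Since $P(\Om_N)$ is bounded, each compact set disjoint from $S$ meets boundedly many boundary curves. Proposition \ref{prop:comp} gives an admissible limit $\Om$, with $\int_\Om\mu=\lim V_N=V_\infty$. By Proposition \ref{prop:reg}, $\Om$ is regular outside $S$.

\smallskip\noindent
{\bf Step 2: This solution has finitely many holes.} Let $U$ and $Q$ be given by Proposition \ref{prop:mult} for $\Om$. Suppose that $\sharp(\Om)=\infty$. Since $\Ha^1(\partial\Om)<\infty$, there are distinct holes $H_j$, disjoint from $S$, which shrink to a point $x\notin\Om$. We may assume that $x\notin H_j$.

There is $r>0$ such that $Q\ge0$ on the variations with compact support in $B_{2r}(x)\setminus\{x\}$. Otherwise we could choose $I+1$ negative variations in disjoint annuli around $x$. The inequality extends to the variations with compact support in $B_{2r}(x)$ for which only $X$ vanishes near $x$. Indeed $w$ is bounded, so its products with logarithmic cut-off functions converge to it in $H^1(\Om)$. For large $j$, Proposition \ref{prop:unstable} applied to $H_j$ gives such a variation with $Q<0$, a contradiction.

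Thus $N=\sharp(\Om)$ is finite, and $V_N=V_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Given a minimizing sequence for \eqref{eq:area}, we apply Lemma \ref{lem:approx}, a small dilation and Lemma \ref{lem:trim}. We obtain admissible $C^{1,1}$ sets $G_n$ with \eqref{eq:T}. Since $|G_n|\ge a(\ell)$, their $L^1$ distance from the original sets tends to zero. By Lemma \ref{lem:T}, they have boundedly many components and bounded perimeter. Translating the components, we can place them disjointly in a fixed disc without changing the spectrum. Compactness in $BV$ then gives a convergent minimizing sequence.

Let now $E$ be the limit of any convergent minimizing sequence, and let $G_n\to E$ be as above, without translations. Let $Z$ be the support of the measure $1_E\,dx$. By Lemma \ref{lem:T}(b), the $G_n$ stay in a bounded set, and $|E\cap B_r(x)|\ge\pi r^2/16$ for $x\in Z$ and $r\le1/\Lambda$. Lebesgue's density theorem gives $|Z\Delta E|=0$.

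We choose the smooth weight $\mu$ equal to $1$ on $Z$ and larger than $1$ elsewhere. Then $\int_{G_n}\mu\to|E|=a(\ell)$, so $V_\infty=a(\ell)$. The regular solution $\Om$ of Proposition \ref{prop:infty} satisfies
\[
a(\ell)\le|\Om|\le\int_\Om\mu\,dx=a(\ell).
\]
So $\Om$ solves \eqref{eq:area}, $\overline\Om\subset Z$, and $|\Om\Delta E|=0$. The other assertions follow from Proposition \ref{prop:reg}, because $\mu=1$ on $\partial\Om$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Along a minimizing sequence for \eqref{eq:pb}, $\lambda_1$ is bounded away from zero, and then $\lambda_k$ is bounded. So we may assume that $\lambda_i\to\ell_i\in(0,\infty)$, and $F(\ell)$ is at most the infimum. By \eqref{eq:scal}, $a(\ell)\le m$. We dilate the set given by Theorem \ref{main2} until its area is $m$. Its eigenvalues are still at most $\ell_i$, which proves (a).

For (b), let $\Om_0$ be a solution and $\ell_i=\lambda_i(\Om_0)$. If $a(\ell)<m$, the same dilation makes all the eigenvalues strictly smaller than $\ell_i$, against minimality. So the constant sequence $\Om_0$ is minimizing for \eqref{eq:area}, and Theorem \ref{main2} applies to it.
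\end{proof}

\subsection{Some remarks on the relaxed formulation}\label{sub:relax}
In \cite{BG,Na} the unknown is a family $u=(u_1,\dots,u_k)$ of linearly independent functions with free discontinuities. We allow any $u\in(GSBV(\R^2)\cap L^2(\R^2))^k$ for which $E_u=\{u\ne0\}$ has finite area and the form
\[
\cE_u(a)=\int|\nabla(a\cdot u)|^2dx+\beta\int_{J_u}\big[(a\cdot u^+)^2+(a\cdot u^-)^2\big]d\Ha^1,\qquad a\in\R^k,
\]
is finite. Let $\lambda_i(u)$ be its eigenvalues relative to $\|a\cdot u\|_2^2$.

\begin{lemma}\label{lem:relax}
There are $\Om_n\in\cO$ with $\Om_n\to E_u$ in $L^1$ and $\limsup\lambda_i(\Om_n)\le\lambda_i(u)$ for $i\le k$.
\end{lemma}

\begin{proof}
Since $|u|^2\in BV(\R^2)$, there are $t_n\to0$ and $R_n\to\infty$ with
\[
t_n^2\,Per(\{|u|>t_n\})+\int_{\partial B_{R_n}}|u|^2d\Ha^1\to0 .
\]
Let $E_n=\{|u|>t_n\}\cap B_{R_n}$, and let $u^n$ be $u1_{E_n}$ with components truncated at $\pm n$. Then $w=(1_{E_n},u^n)$ is a bounded $SBV$ function with $\Ha^1(J_w)<\infty$. The form of $u^n$, computed with $J_w$ as jump set, has upper limit at most $\cE_u$.

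Fix $n$. The density theorem of \cite{CT} gives, on a large disc, uniformly bounded functions $w_j$, smooth outside a closed polygonal jump set $J_j$, with $w_j\to w$ in $L^1$ and $\nabla w_j\to\nabla w$ in $L^2$. They also satisfy $\limsup\int_{J_j}\phi(w_j^+,w_j^-)\le\int_{J_w}\phi(w^+,w^-)$ for all continuous symmetric $\phi\ge0$.

The first component $w_j^0$ has gradient tending to zero. By the coarea formula, it has a regular level $s_j\in(1/3,2/3)$ whose length outside $J_j$ tends to zero. Choose $R>R_n$ and a subsequence with $w_j\to0$ in $L^2(\partial B_R)$. We take the sets $\{w_j^0>s_j\}\cap B_R\setminus J_j$, with the other components of $w_j$ as test functions, and conclude by a diagonal argument.
\end{proof}

Conversely, the first $k$ eigenfunctions of a regular set $\Om$ form such a family, with $\lambda_i(u)\le\lambda_i(\Om)$ and $E_u\subset\Om$. Together with \eqref{eq:scal} and Theorem \ref{main2}, Lemma \ref{lem:relax} shows that the relaxed problem has the same minimum as \eqref{eq:pb}. Under the assumption of Theorem \ref{main1}(b), the support of a relaxed minimizer is the limit of a minimizing sequence for \eqref{eq:area}. It therefore coincides almost everywhere with a regular optimal set. In particular, this holds for the planar minimizers of $\lambda_k$ found in \cite{BG}.

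\end{document}
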